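\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{On the conjecture of Cui, Mehta, Mousavi and Nezhadi\\ for the CHSH game modulo $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cui, Mehta, Mousavi and Nezhadi generalized the CHSH game to a game $\mathcal G_n$ with answers in $\Z_n$. They conjectured that, for every $n$, its quantum value is $\frac12+\frac1{2n\sin(\pi/2n)}$ and its optimal strategy is rigid. We prove both statements by an explicit sum of Hermitian squares. As in the approach of H\"agele, Landweber and Speer to the Bessis--Moussa--Villani conjecture, the squares are organized by the reflections of a necklace. We also show that squares of degree one suffice only when $n=2$.
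\end{abstract}

\section{Introduction}

In \cite{CMMN}, Cui, Mehta, Mousavi and Nezhadi introduce a nonlocal game $\mathcal G_n$ for each $n\ge2$. After Bob's answers to one question are relabeled, it takes the following form. Alice and Bob receive independent uniform bits $x,y$, return $a,b\in\Z_n$, and win if
\[
a-b\equiv xy \pmod n .
\]
Thus $\mathcal G_2$ is the CHSH game, and the classical value is always $3/4$. The authors of \cite{CMMN} construct a quantum strategy which wins with probability
\begin{equation}\label{value}
\omega_n=\frac12+\frac1{2n\sin(\pi/2n)} .
\end{equation}
Its state has Schmidt rank $n$ and, for $n\ge3$, is not maximally entangled. They prove that this strategy is optimal and rigid for $n=3$, report the same for $n=4,5$, and conjecture it for all $n$. The missing step, as they point out \cite[Section 1.4, item 1]{CMMN}, is a sum of squares decomposition for $n>5$.

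In this note we give such a decomposition for every $n\ge3$ and deduce the conjecture. The case $n=2$ is classical \cite{T,SW}. It follows that games with one-bit questions can robustly self-test states of any Schmidt rank $n\ge3$ which are not maximally entangled.

To our knowledge no case $n\ge6$ was previously known. Certificates valid for every number of outcomes do exist for the Bell inequalities of \cite{SAT}, and they lead to self-testing \cite{SSKA}. Those inequalities, however, are designed so that squares of degree one suffice and the optimal state is maximally entangled; neither is true for $\mathcal G_n$ (Section 3). Exact certificates of higher degree have been found by semidefinite programming in individual cases: for the CGLMP inequality with three and four outcomes \cite{IR}, and for a different CHSH game modulo $3$, with three questions per player \cite{KLM}.

Our plan has a parallel in the work of H\"agele \cite{H} and of Landweber and Speer \cite{LS} on the Bessis--Moussa--Villani conjecture. There one reduces a sum of squares identity to linear conditions, modulo cyclic symmetry, on a scalar Gram matrix. Each contribution comes from cutting a necklace in two and reversing one part, and in \cite{LS} an infinite family of certificates is obtained by assembling these contributions explicitly. Here the necklace has $n$ beads, one for each Schmidt coefficient of the conjectured state, and we attach squares to each of its reflections.

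We now make this precise. A \emph{strategy} consists of a unit vector $\psi$ in a Hilbert space and unitaries $A_0,A_1,B_0,B_1$, with $A_x^n=B_y^n=1$ and $A_xB_y=B_yA_x$. The eigenvalue $e^{2\pi ia/n}$ represents the answer $a$. It is a \emph{tensor strategy} if the space is $\mathcal H_A\otimes\mathcal H_B$ and each player acts on one factor. Let $\mathcal A$ be the group algebra of $(\Z_n*\Z_n)\times(\Z_n*\Z_n)$, which is generated by these four unitaries. For $T\in\mathcal A$ write $|T|^2=T^*T$, $\Re T=(T+T^*)/2$ and $\Im T=(T-T^*)/2i$. Put $h=\pi/2n$, $\zeta=e^{ih}$, and
\[
X_0=B_0,\quad X_1=\zeta A_0,\quad X_2=\zeta^2B_1,\quad X_3=\zeta^{-1}A_1,\qquad U_j=X_{j+1}X_j^{-1},
\]
with $j$ taken modulo 4. Then $X_j$ commutes with $X_{j\pm1}$, $X_j^n=i^j$, and $U_j^n=i$. The four values of $j$ correspond to the four pairs of questions, and in each case the players win exactly when $U_j=\zeta$. If $P_j$ is the corresponding spectral projection, the winning probability is $\langle\psi,W\psi\rangle$, where
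\[
W=\tfrac14(P_0+P_1+P_2+P_3).
\]

Vectors in $\C^n$ are indexed by $k=0,\dots,n-1$, with standard basis $e_k$. Let $t_k=(k-\frac{n-1}2)h$, and define real vectors $\lambda=\cos t$ and $\tau=\sin t$, coordinatewise. For $p\in\C^n$ let $p(z)=\sum_kp_kz^k$. If $z=e^{i(4m+1)h}$, $0\le m<n$, is one of the roots of $z^n=i$, then up to a common factor of modulus one,
\[
(\lambda-i\tau)(z)=n\delta_{m0},\qquad (\lambda+i\tau)(z)=\frac{(-1)^m}{\sin((2m+1)h)} .
\]
So $\lambda$ does not vanish at these roots or at their inverses. We may therefore set $p[z]=p(z)/\lambda(z)$, and we have
\begin{equation}\label{delta}
\lambda[z]=1,\qquad (\lambda-i\tau)[z]=\delta_{z,\zeta}/\omega_n\qquad(z^n=i).
\end{equation}
The elements $p[U_j]\in\mathcal A$ are defined by functional calculus.

For vectors $p,q$ we write $pq$ for the symmetric matrix $\frac12(pq^T+qp^T)$, and $p^2=pp^T$. To a complex symmetric $n\times n$ matrix $Y$ we associate the Hermitian element
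\begin{equation}\label{Phi}
\Phi(Y)=\sum_{j=0}^3\Bigl(\sum_{k,l}(\Re Y_{kl})\,e_k[U_j]^*e_l[U_j]-\Re\sum_{k,l}Y_{kl}\,e_k[U_{j-1}]\,e_l[U_j]\Bigr).
\end{equation}
The map $\Phi$ is real linear.

Think of the indices $k$ as beads on a circle. For $1\le r\le n-1$, the reflection $k\mapsto r-1-k \pmod n$ reverses each of the arcs $I_r=\{k\ge r\}$ and $J_r=\{k<r\}$. Whenever $r$ is given we write
\[
\theta=rh,\qquad \eta=(n-r)h=\pi/2-\theta,
\]
and we define
\[
\alpha_r=\cos(t-\theta)1_{I_r},\qquad \beta_r=\cos(t+\eta)1_{J_r},\qquad \gamma_r=\cos(t)1_{I_r},
\]
\begin{equation}\label{K}
K_r=-2\alpha_r\beta_r+i(\alpha_r^2-\beta_r^2)+i\lambda(2\gamma_r-\lambda).
\end{equation}
Call a matrix \emph{null} if it is a real linear combination of the $K_r$ and of matrices $\lambda p$ with $p\in\R^n$. Call it \emph{admissible} if it is the sum of a real positive semidefinite matrix and of matrices
\begin{equation}\label{block}
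(1+i)p^2+(1-i)q^2+2\sqrt2\,pq .
\end{equation}
Here, for some $r$, the real vectors $p$ and $q$ are supported on $I_r$ and $J_r$ respectively, and one is even and the other odd under the $r$th reflection. (Either may be zero.) Our aim is to verify

\medskip\noindent
\textbf{Condition S:} There are $s>0$ and an admissible $Y$ such that $Y+is\lambda\tau$ is null.
\medskip

The following proposition shows that Condition S makes $\omega_n-W$ a sum of Hermitian squares.

\begin{proposition}\label{basic}
\textup{(a)} $\Phi$ vanishes on null matrices.

\textup{(b)} $\Phi(-i\lambda\tau)=(4/\omega_n)(\omega_n-W)$.

\textup{(c)} For $p\in\R^n$, $\Phi(p^2)=\frac12\sum_j\bigl|p[U_j]-p[U_{j-1}^{-1}]\bigr|^2$.

\textup{(d)} If $Y$ is admissible, then $\Phi(Y)$ is a sum of Hermitian squares of linear combinations of the elements $A_x^aB_y^b$.
\end{proposition}

\begin{proof}
Let $p$ be real. Since $\lambda[z]=1$, the definition gives $\Phi(\lambda p)=0$ and $\Phi(i\lambda p)=\sum_j\Im p[U_j]$. By \eqref{delta}, $\Im\tau[U_j]=P_j/\omega_n-1$, which proves (b). Part (c) follows from $p[U]^*=p[U^{-1}]$.

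To finish (a), drop the index $r$ and write $K=i(\alpha+i\beta)^2+i\lambda(2\gamma-\lambda)$. For $z^n=i$ we have
\[
(\alpha+i\beta)[z]=z^r,\qquad \alpha[z]=z^r\,\overline{\gamma[z]};
\]
the second equation uses $\lambda_k=\lambda_{n-1-k}$. The element $\sum_jU_{j-1}^rU_j^r=\sum_jX_{j-1}^{-r}X_{j+1}^r$ is Hermitian, because the terms $j$ and $j+2$ are adjoint to each other. So for $Y=i(\alpha+i\beta)^2$ the second sum in \eqref{Phi} contributes nothing. Hence $\Phi(K)=\sum_jF(U_j)$, where
\[
F(z)=-2\Re\bigl(\overline{\alpha[z]}\beta[z]\bigr)+2\Im\gamma[z].
\]
But $\overline{\alpha[z]}\beta[z]=-i\gamma[z]+i|\gamma[z]|^2$, so $F=0$.

By (c) it suffices to prove (d) for a matrix $Y$ of the form \eqref{block}. Then $Y=(1+i)v^2$ with $v=p+e^{-i\pi/4}q$. Let $\epsilon=\pm1$ be the parity of $p$, so that $q$ has parity $-\epsilon$. For $z^n=i$,
\[
\overline{p[z]}=\epsilon z^{-r}p[z],\qquad \overline{q[z]}=-\epsilon z^{n-r}q[z]=-i\epsilon z^{-r}q[z],
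\]
and therefore $\overline{v[z]}=\epsilon z^{-r}v[z]$. In particular $e^{-i\pi/4}\overline{p[z]}q[z]$ is real, so that
\[
|v[z]|^2=|p[z]|^2+|q[z]|^2+2\sqrt2\,\Re\bigl(\overline{p[z]}q[z]\bigr).
\]
Thus the first sum in \eqref{Phi} is $\sum_j|v[U_j]|^2$. Put $T_j=X_j^rv[U_j]$, a linear combination of products of a power of $X_j$ and a power of $X_{j+1}$. Then
\[
T_{j-1}=X_j^rU_{j-1}^{-r}v[U_{j-1}]=\epsilon X_j^rv[U_{j-1}]^*,
\]
so $T_{j-1}^*T_j=\epsilon\,v[U_{j-1}]v[U_j]$. Consequently
\[
\Phi(Y)=\sum_j|T_j|^2-\epsilon\Re\Bigl((1+i)\sum_jT_{j-1}^*T_j\Bigr)
=\frac14\sum_{m=0}^3\Bigl(1-\epsilon\Re\bigl((1+i)i^{-m}\bigr)\Bigr)\Bigl|\sum_ji^{mj}T_j\Bigr|^2 ,
\]
and each factor in parentheses in the last sum is $0$ or $2$.
\end{proof}

\section{Positive results}

In this section we verify Condition S for all $n\ge3$. From it we obtain the value of $\mathcal G_n$ (Theorem \ref{main}), its rigidity (Theorem \ref{rigid}), and the values of the related games proposed in \cite{CMMN} (Theorem \ref{groups}).

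We first write down a strategy of value $\omega_n$; by Theorem \ref{rigid} it is equivalent to the one in \cite{CMMN}. For $|w|=1$ let $L_w$ be the unitary on $\C^n$ with $L_we_k=e_{k+1}$ for $k<n-1$ and $L_we_{n-1}=we_0$. Set
\[
\hat X_0=1\otimes L_1^{-1},\quad \hat X_1=L_i\otimes1,\quad \hat X_2=1\otimes L_{-1}^{-1},\quad \hat X_3=L_{-i}\otimes1,\qquad
\hat\psi=\frac1{\|\lambda\|}\sum_k\lambda_k\,e_k\otimes e_k .
\]
We write $\hat T$ for the value of $T\in\mathcal A$ in this strategy. The span $\mathcal D$ of the vectors $e_k\otimes e_k$ is invariant under each $\hat U_j$, which acts there as $L_i$ for even $j$ and as $L_{-i}^{-1}$ for odd $j$. The eigenvectors with eigenvalue $\zeta$ are $\lambda-i\tau$ and $\lambda+i\tau$ respectively. Hence $\langle\hat\psi,\hat P_j\hat\psi\rangle=\|\lambda\|^2/n=\omega_n$ for all $j$.

\begin{theorem}\label{main}
For every $n\ge3$, $\omega_n-W$ is a sum of Hermitian squares of linear combinations of the $A_x^aB_y^b$. Hence the quantum value of $\mathcal G_n$ is $\omega_n$, both for tensor strategies and for general commuting strategies.
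\end{theorem}

\begin{theorem}\label{rigid}
Let $n\ge3$, and suppose a tensor strategy wins $\mathcal G_n$ with probability $\omega_n-\varepsilon$. Then there are isometries $V_A:\mathcal H_A\to\C^n\otimes\mathcal K_A$ and $V_B:\mathcal H_B\to\C^n\otimes\mathcal K_B$, and a unit vector $\chi\in\mathcal K_A\otimes\mathcal K_B$, such that for every $T\in\mathcal A$,
\[
\bigl\|(V_A\otimes V_B)T\psi-(\hat T\hat\psi)\otimes\chi\bigr\|\le c\sqrt\varepsilon .
\]
The constant $c$ depends only on $n$ and $T$.
\end{theorem}

Both theorems rest on one lemma.

\begin{lemma}\label{key}
For $n\ge3$, Condition S holds with $s=2n$. The real positive semidefinite summand $N$ of $Y$ can be taken positive definite on $\lambda^\perp$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{key} and Proposition \ref{basic}(a),(b),
\begin{equation}\label{sos}
\frac{8n}{\omega_n}(\omega_n-W)=\Phi(Y).
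\end{equation}
Now apply Proposition \ref{basic}(d). The bound is attained by the strategy above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We write $\approx$ for equality up to $O(\sqrt\varepsilon)$ in norm. By \eqref{sos}, $\langle\psi,\Phi(N)\psi\rangle=O(\varepsilon)$. If $p\perp\lambda$ is real, then $p^2$ is dominated by a multiple of $N$, so Proposition \ref{basic}(c) gives $p[U_j]\psi\approx p[U_{j-1}^{-1}]\psi$. This is trivially true for $p=\lambda$, and hence holds for each $p=e_k$.

Put $v_k=e_k[U_0]\psi$. Since $e_k[z^{-1}]=e_{n-1-k}[z]$, we get $e_k[U_j]\psi\approx v_k$ for even $j$, and $e_k[U_j]\psi\approx v_{n-1-k}$ for odd $j$. Also $z\,e_k[z]=(L_ie_k)[z]$ when $z^n=i$. So the linear map $R$ on $\mathcal D$ defined by $R(e_k\otimes e_k)=v_k$ satisfies
\[
U_jR\approx R\hat U_j\ \text{ on }\mathcal D,\qquad \|\lambda\|\,R\hat\psi=\psi .
\]
The spaces $\hat X_1^m\mathcal D$, $0\le m<n$, form an orthogonal decomposition of $\C^n\otimes\C^n$. Extend $R$ by $R\hat X_1^md=X_1^mRd$ for $d\in\mathcal D$; this then holds for all $m\in\Z$, since $X_1^n=i$. In $\mathcal A$ we have
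\[
X_0X_1^m=X_1^{m+1}U_0^{-1},\qquad X_2X_1^m=X_1^{m+1}U_1,\qquad X_3X_1^m=X_1^{m+1}U_0^{-m-1}U_3^{-1}U_0^m .
\]
It follows that $X_jR\approx R\hat X_j$ for all $j$, and hence $TR\approx R\hat T$ for every $T\in\mathcal A$.

The isometries come from averaging over a finite group, as in \cite{GH,CMMN}. The group $\Gamma$ generated by $L_i$ and $L_{-i}$ consists of monomial matrices whose nonzero entries are powers of $i$, so it is finite. It is irreducible, because it contains a cyclic shift and $L_i^{-1}L_{-i}=\operatorname{diag}(1,\dots,1,-1)$. For each $g\in\Gamma$ fix a word representing it, and let $f(g)$ be the same word in $X_1,X_3$, acting on $\mathcal H_A$. Define
\[
E_{kl}=\frac n{|\Gamma|}\sum_{g\in\Gamma}\overline{g_{kl}}\,f(g),\qquad (\Delta\xi)(g)=f(g)\xi-\sum_{k,l}g_{kl}E_{kl}\xi\quad(\xi\in\mathcal H_A).
\]
By Schur orthogonality, $E_{kl}R\approx R(e_ke_l^T\otimes1)$, and so $\Delta R\approx0$. Moreover the functions $g\mapsto\sqrt n\,g_{kl}$ are orthonormal for the uniform probability on $\Gamma$. Therefore
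\[
V_A\xi=\frac1{\sqrt n}\sum_{k,l}e_l\otimes(e_k\otimes E_{kl}\xi)+e_0\otimes\Delta\xi
\]
is an isometry into $\C^n\otimes\mathcal K_A$, where $\mathcal K_A=(\C^n\otimes\mathcal H_A)\oplus L^2(\Gamma;\mathcal H_A)$. Define $V_B$ in the same way from $L_1^{-1}$ and $L_{-1}^{-1}$. For every fixed $d\in\C^n\otimes\C^n$ we then have
\[
(V_A\otimes V_B)Rd\approx d\otimes\chi_0,\qquad \chi_0=\frac1n\sum_{k,k'}e_k\otimes e_{k'}\otimes R(e_k\otimes e_{k'}).
\]
Taking $d=\|\lambda\|\hat T\hat\psi$ gives the estimate with $\|\lambda\|\chi_0$ in place of $\chi$. The case $T=1$ shows that this vector has norm $\approx1$, so we may replace it by a unit vector.
\end{proof}

We turn to the construction of $Y$. For $1\le r\le n-1$ let
\[
\begin{aligned}
C_r&=\cos(t-\theta/2)1_{I_r},& S_r&=\sin(t-\theta/2)1_{I_r},\\
C_r'&=\cos(t+\eta/2)1_{J_r},& S_r'&=\sin(t+\eta/2)1_{J_r}.
\end{aligned}
\]
Under the $r$th reflection $C_r,C_r'$ are even and $S_r,S_r'$ are odd. With $\ell=n-r$, so that $\eta=\ell h$, define
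\[
\kappa_r=\frac1{\lambda_{r-1}\lambda_r}=\frac{\tan t_r-\tan t_{r-1}}{\sin h}=\frac2{\cos h+\sin2\theta},
\]
\[
a_r=\frac{\ell\sin h+\sin\eta}{\sin\eta\,(\cos h+\cos\eta)},\qquad
b_r=\frac{\ell\sin h-\sin\eta}{\sin\eta\,(\cos h-\cos\eta)},
\]
\[
\mu_r=\kappa_r(1+\cos\theta)-a_r,\qquad \sigma_r=\kappa_r(1-\cos\theta)+b_r .
\]
For $\ell=1$ the formula for $b_r$ is indeterminate. Since $S_{n-1}=0$ its value is immaterial, and we set $b_{n-1}=1/3$. Note that $\kappa_{n-r}=\kappa_r\ge1$.

Finally let $u_k=\sin(t-t_k)1_{\{l\ge k\}}$ for $0\le k\le n-1$, let $\tilde u$ be $u_0$ with its coordinates reversed, and put
\[
g=\frac{n-1/\sin h}{\cos h},\qquad
N_0=g(u_0^2+\tilde u^2)-\sum_{r=1}^{n-1}\kappa_r(\alpha_r+\beta_r)^2+\frac{2\sqrt2}3\sum_{r=1}^{n-1}(S_rC_r'-C_rS_r').
\]
Two estimates are needed. We state them now and prove them after Lemma \ref{key}.

\begin{lemma}\label{weights}
For $n\ge3$ and $1\le r\le n-1$ we have $\mu_r>0$ and $\mu_r\sigma_{n-r}>1/9$.
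\end{lemma}

\begin{lemma}\label{definite}
For $n\ge3$, $N_0$ is positive definite on $\lambda^\perp$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{key}]
Let $N=\Pi N_0\Pi$, where $\Pi$ is the orthogonal projection onto $\lambda^\perp$, and take
\begin{align*}
Y=N&+\sum_{r=1}^{n-1}\Bigl((1+i)\mu_rC_r^2+(1-i)\sigma_{n-r}S_r'^2+\tfrac{2\sqrt2}3C_rS_r'\Bigr)\\
&+\sum_{r=1}^{n-1}\Bigl((1+i)\sigma_rS_r^2+(1-i)\mu_{n-r}C_r'^2-\tfrac{2\sqrt2}3S_rC_r'\Bigr).
\end{align*}
By Lemma \ref{weights} the matrices $\left(\begin{smallmatrix}\mu_r&\pm1/3\\ \pm1/3&\sigma_{n-r}\end{smallmatrix}\right)$ are positive definite. Writing each as a sum of two rank one matrices expresses every term in parentheses as a sum of matrices \eqref{block}. Together with Lemma \ref{definite}, this shows that $Y$ is admissible and that $N$ is as required.

To compute $Y$ we claim that
\begin{equation}\label{tele}
\sum_{r=1}^{n-1}(\mu_rC_r^2+\sigma_rS_r^2)=\sum_{r=1}^{n-1}\kappa_r\alpha_r^2-g\,u_0^2 .
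\end{equation}
Fix $r$ and omit it from $C,S,\alpha,\gamma$. The addition formulas give
\[
\alpha=\cos\tfrac\theta2\,C+\sin\tfrac\theta2\,S,\qquad
\gamma=\cos\tfrac\theta2\,C-\sin\tfrac\theta2\,S=\frac{\lambda_ru_{r-1}-\lambda_{r-1}u_r}{\sin h},
\]
\[
u_{r-1}=\sin\tfrac{\eta+h}2\,C+\cos\tfrac{\eta+h}2\,S,\qquad
u_r=\sin\tfrac{\eta-h}2\,C+\cos\tfrac{\eta-h}2\,S .
\]
Hence
\begin{equation}\label{t1}
(1+\cos\theta)C^2+(1-\cos\theta)S^2=\alpha^2+\gamma^2 .
\end{equation}
Let
\[
D=\frac{\cos h\,(u_{r-1}^2+u_r^2)-2u_{r-1}u_r}{\sin^2h}=\cos\eta\,(C^2-S^2)-2\sin\eta\,CS .
\]
Since $\lambda_r/\lambda_{r-1}=\cos h-\sin h\tan t_{r-1}$ and $\lambda_{r-1}/\lambda_r=\cos h+\sin h\tan t_r$,
\begin{equation}\label{t2}
\kappa_r\gamma^2=D+\frac{\tan t_r\,u_r^2-\tan t_{r-1}\,u_{r-1}^2}{\sin h}.
\end{equation}

Next define $f_{r-1}=f^+$ for $1\le r\le n-1$, and $f_{n-1}=0$, where
\[
f^\pm=\frac{\ell}{\sin\eta\,\sin(\eta\pm h)}-\frac{\cot(\eta\pm h)}{\sin h}.
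\]
For $\ell\ge2$ we have $f_r=f^-$, because $\cot(\eta-h)-\cot\eta=\sin h/(\sin\eta\sin(\eta-h))$. We assert that
\begin{equation}\label{t3}
a_rC^2-b_rS^2=D+f_{r-1}u_{r-1}^2-f_ru_r^2 .
\end{equation}
If $\ell=1$, then $S=u_r=0$ and both sides equal $C^2/\cos h$. If $\ell\ge2$, the coefficient of $CS$ on the right is $-2\sin\eta+f^+\sin(\eta+h)-f^-\sin(\eta-h)=0$. The coefficients of $C^2$ and $S^2$ are $a_r$ and $-b_r$, as one sees from
\begin{align*}
f^\pm\sin^2\tfrac{\eta\pm h}2&=\frac12\Bigl(\frac \ell{\sin\eta}+\frac1{\sin h}\Bigr)\tan\tfrac{\eta\pm h}2-\frac{\sin(\eta\pm h)}{2\sin h},\\
f^\pm\cos^2\tfrac{\eta\pm h}2&=\frac12\Bigl(\frac \ell{\sin\eta}-\frac1{\sin h}\Bigr)\cot\tfrac{\eta\pm h}2+\frac{\sin(\eta\pm h)}{2\sin h},
\end{align*}
together with
\[
\tan\tfrac{\eta+h}2-\tan\tfrac{\eta-h}2=\frac{2\sin h}{\cos h+\cos\eta},\qquad
\cot\tfrac{\eta-h}2-\cot\tfrac{\eta+h}2=\frac{2\sin h}{\cos h-\cos\eta}.
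\]
Now add $\kappa_r$ times \eqref{t1} to \eqref{t2}, subtract \eqref{t3}, and sum over $r$. The terms $D$ cancel and the rest telescopes. Since $u_{n-1}=0$, $f_0=(n-1)/\cos h$ and $\tan t_0=-(1-\sin h)/\cos h$, we obtain \eqref{tele}.

Reversing the coordinates carries $C_r,S_r,\alpha_r$ to $C_{n-r}',-S_{n-r}',\beta_{n-r}$. So \eqref{tele} also gives
\[
\sum_r(\mu_{n-r}C_r'^2+\sigma_{n-r}S_r'^2)=\sum_r\kappa_r\beta_r^2-g\tilde u^2 .
\]
Taking real and imaginary parts entrywise, we find
\[
\Re Y=N-N_0-2\sum_r\kappa_r\alpha_r\beta_r,\qquad
\Im Y=\sum_r\kappa_r(\alpha_r^2-\beta_r^2)-g(u_0^2-\tilde u^2).
\]
Here $N-N_0=\lambda p$ for some real $p$. From $u_0=\cos t_0\,\tau-\sin t_0\,\lambda$ we get $u_0^2-\tilde u^2=2\cos h\,\lambda\tau$. The second formula for $\kappa_r$ gives $\sum_r\kappa_r(2\gamma_r-\lambda)=2\tau/\sin h$. Comparing with \eqref{K},
\[
Y=\lambda p+\sum_r\kappa_rK_r-i\Bigl(\frac2{\sin h}+2g\cos h\Bigr)\lambda\tau=\lambda p+\sum_r\kappa_rK_r-2ni\,\lambda\tau .\qedhere
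\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{weights}]
We first show that every $b_r\ge1/3$. For $\ell\ge2$ this says that $F(\ell)\ge0$, where
\[
F(\ell)=3(\ell\sin h-\sin \ell h)-\sin \ell h\,(\cos h-\cos \ell h).
\]
We have $F(0)=0$ and, with $\xi=\cos((\ell+\frac12)h)$,
\[
F(\ell+1)-F(\ell)=4\sin\tfrac h2\,\bigl(\cos\tfrac h2-\xi\bigr)\bigl(1-\xi\cos\tfrac h2\bigr)\ge0\qquad(0\le \ell<n).
\]

Now write $s=\sin\eta$, $c=\cos\eta$, $H=\cos h\ge\sqrt3/2$, and $\rho=\tan(\eta/2)\in(0,1)$. What we have just shown implies
\begin{equation}\label{sigma}
\sigma_{n-r}\ge\frac43-c=\frac{1+7\rho^2}{3(1+\rho^2)} .
\end{equation}
Since $\ell\sin h=(1+H)\,\ell\tan(h/2)\le(1+H)\rho=(1+H)s/(1+c)$, we also have
\[
\mu_r\ge m(H):=\frac{2(1+s)}{H+2sc}-\frac2{(1+c)(H+c)}-\frac1{1+c}.
\]
The function $m$ is decreasing on $[\sqrt3/2,1]$. Indeed, $m'\le0$ is equivalent to
\[
(1+s)(1+c)(H+c)^2\ge(H+2sc)^2 .
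\]
As $(1+s)(1+c)\ge2$, it suffices that $(\sqrt2-1)H\ge c(2s-\sqrt2)$. The left side of this exceeds $1/3$. The right side, when positive, is at most $(\sqrt2-s)(2s-\sqrt2)\le1/4$. Thus
\[
\mu_r\ge m(1)=(1+\rho^2)\,G,\qquad G=\frac2{(1+w)^2}-1-\frac{\rho^2}2,\qquad w=\frac{\rho(1-\rho)}{1+\rho}.
\]
By \eqref{sigma} it remains to show that $(1+7\rho^2)G>1/3$.

Suppose $\rho^2\le3/4$. We always have $w\le3-2\sqrt2$, so $G>0.45-\rho^2/2$. The function $(1+7\rho^2)(0.45-\rho^2/2)$ is concave in $\rho^2$ and is at least $0.45$ at $\rho^2=0$ and at $\rho^2=3/4$. Suppose instead $\rho^2\ge3/4$. Then $w\le(1-\rho)/2<0.07$, so $G>0.24$ and $(1+7\rho^2)G>1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{definite}]
Let $\phi\in\R^n$ be orthogonal to $\lambda$, and put $T=\phi\cdot\tau$. For $0\le r\le n$, with $\theta=rh$, define $Q_r\in\C$ and $v_r,w_r\in\R$ by
\[
Q_r=\sum_{k\ge r}\phi_ke^{it_k}-\tfrac{1+i}2\,T=e^{i(\theta-\pi/4)}(v_r+iw_r).
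\]
Then $w_0=w_n=0$ and $v_0=v_n=-T/\sqrt2$. The number $e^{-it_r}(Q_r-Q_{r+1})=\phi_r$ is real, and $t_r=\theta-\pi/4+h/2$. Therefore
\begin{equation}\label{step}
w_r-w_{r+1}=\tan(h/2)\,(v_r+v_{r+1})\qquad(0\le r<n).
\end{equation}

For $1\le r\le n-1$, the sums of $\phi_ke^{it_k}$ over $I_r$ and over $J_r$ are $E=Q_r+\frac{1+i}2T$ and $E'=-Q_r-\frac{1-i}2T$. Moreover $\phi\cdot(C_r+iS_r)=e^{-i\theta/2}E$ and $\phi\cdot(C_r'+iS_r')=e^{i\eta/2}E'$. Hence
\begin{align*}
\phi\cdot(\alpha_r+\beta_r)&=\Re\bigl(e^{-i\theta}(E+iE')\bigr)=\sqrt2\,w_r,\\
2\sqrt2\;\phi^T(S_rC_r'-C_rS_r')\phi&=2\sqrt2\,\Im\bigl(e^{-i\pi/4}E\overline{E'}\bigr)=2(v_r^2+w_r^2)-T^2 .
\end{align*}
Also $\phi^T(u_0^2+\tilde u^2)\phi=2T^2\cos^2t_0=(1+\sin h)T^2$. With $V=\frac12T^2+\sum_{r=1}^{n-1}v_r^2$, these formulas give
\begin{equation}\label{form}
\phi^TN_0\phi=\frac23\Bigl(V-\sum_{r=1}^{n-1}(3\kappa_r-1)w_r^2\Bigr)+\Bigl(g(1+\sin h)-\frac n3\Bigr)T^2 .
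\end{equation}
For $n\ge3$ we have $n\sin h\ge3/2$. So $g>n/3$, and the coefficient of $T^2$ is positive.

For the first term we use a discrete Picone inequality. Let $d_r=r(n-r)$, and read $w_0^2/d_0$ and $w_n^2/d_n$ as $0$. By the arithmetic--geometric mean inequality,
\[
(w_{r+1}-w_r)^2\ge(d_{r+1}-d_r)\Bigl(\frac{w_{r+1}^2}{d_{r+1}}-\frac{w_r^2}{d_r}\Bigr).
\]
Summing over $r$ and using \eqref{step}, we obtain
\[
4\tan^2(h/2)\,V\ge\sum_{r=0}^{n-1}(w_{r+1}-w_r)^2\ge\sum_{r=1}^{n-1}\frac{2w_r^2}{r(n-r)} .
\]
Put $\rho_r=4r(n-r)/n^2\in(0,1]$. Since $n^2\tan^2(\pi/4n)\le9\tan^2(\pi/12)<2/3$, it follows that $V\ge\sum_r3w_r^2/\rho_r$. On the other hand $\cos h>5/6$, and $\sin2\theta\ge\pi\rho_r/4>3\rho_r/4$ by the inequality $\sin\pi x\ge\pi x(1-x)$ on $[0,1]$. Thus
\[
\Bigl(1+\frac3{\rho_r}\Bigr)\frac2{\kappa_r}>\Bigl(1+\frac3{\rho_r}\Bigr)\Bigl(\frac56+\frac{3\rho_r}4\Bigr)\ge\frac{19}3>6,
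\]
that is, $3/\rho_r>3\kappa_r-1$. So \eqref{form} is nonnegative. It vanishes only if $T$, all $w_r$, and $V$ vanish, and then all $Q_r=0$ and $\phi=0$.
\end{proof}

In \cite[Section 1.4, items 3 and 4]{CMMN} a game is associated with any finite group $\Gamma$ and elements $g_0,g_1\in\Gamma$. Alice and Bob answer $a,b\in\Gamma$, and they win if $a=b$ when $y=0$, and if $ab=g_x$ when $y=1$. Theorem \ref{main} determines the values of all these games.

\begin{theorem}\label{groups}
If $g=g_1g_0^{-1}$ has order $n\ge2$, then the quantum value of this game is $\omega_n$.
\end{theorem}

\begin{proof}
When $y=1$, replace Bob's answer $b$ by $g_0b^{-1}$. The winning condition becomes $a=g^{xy}b$. Restricting the answers to powers of $g$ gives $\mathcal G_n$, so the value is at least $\omega_n$. Conversely, choose a map $\pi:\Gamma\to\Z_n$ with $\pi(ga)=\pi(a)+1$, by fixing one element in each right coset of $\langle g\rangle$. Applying $\pi$ to both answers turns a win into a win in $\mathcal G_n$. Now use Theorem \ref{main}, or \cite{T} if $n=2$.
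\end{proof}

\section{Negative results}

Two features of the CHSH game are lost for every $n\ge3$: there is no optimal certificate of degree one, and maximally entangled states are not optimal. The first fact is reported in \cite{CMMN} on the basis of computations. As in \cite{LS}, we find the obstruction in the positivity of the Gram matrix. Let $\mathcal R=\{r\in\Z:-n/2<r\le n/2\}$.

\begin{theorem}\label{degreeone}
For real $\omega$, the element $\omega-W$ is a sum of Hermitian squares of linear combinations of the $A_x^a$ and $B_y^b$ if and only if
\[
\omega\ge\omega_n':=\frac1n\sum_{r\in\mathcal R}\cos rh .
\]
Moreover $\omega_n'\ge\omega_2>\omega_n$ for $n\ge3$.
\end{theorem}

\begin{proof}
We have $W=\frac1{4n}\sum_{r\in\mathcal R}\sum_j\zeta^{-r}X_j^{-r}X_{j+1}^r$. Since $W$ is Hermitian,
\[
\omega_n'-W=\frac1{16n}\sum_{r\in\mathcal R}\sum_{m=0}^3\bigl(\cos rh-\cos(rh+m\pi/2)\bigr)\Bigl|\sum_ji^{mj}X_j^r\Bigr|^2 .
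\]
The coefficients are nonnegative because $|rh|\le\pi/4$. This proves sufficiency.

For necessity, define a linear functional $\mathcal L$ on $\mathcal A$ by
\[
\mathcal L(X_j^{-r}X_{j'}^r)=\begin{cases}1,&|r|<n/2,\\ \frac12(1+i^{j'-j}),&r=n/2,\end{cases}
\]
and let $\mathcal L$ vanish on all group elements which are not scalar multiples of these. The listed products which are not equal to $1$ are proportional to one another only through the commutation of $X_j$ with $X_{j\pm1}$. For $|r|<n/2$ this equates two products with value $1$. For $r=n/2$ it gives $X_j^{-r}X_{j'}^r=i^{j'-j}X_{j'}^{-r}X_j^r$, which the definition respects. So $\mathcal L$ is well defined.

The matrix $\mathcal L((X_j^r)^*X_{j'}^{r'})$, with $r,r'\in\mathcal R$, is block diagonal in $r$, and its blocks are positive semidefinite. Hence $\mathcal L$ is nonnegative on the squares in question. Since $\mathcal L(1)=1$ and $\mathcal L(W)=\omega_n'$, we must have $\omega\ge\omega_n'$.

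Finally, concavity gives $\cos rh\ge1-(2-\sqrt2)|r|/n$ for $r\in\mathcal R$, and $\sum_{r\in\mathcal R}|r|\le n^2/4$. So $\omega_n'\ge(2+\sqrt2)/4=\omega_2$, while \eqref{value} is strictly decreasing in $n$.
\end{proof}

\begin{theorem}
For each $n\ge3$ there is $\delta_n>0$ such that every tensor strategy whose state is maximally entangled on $\C^d\otimes\C^d$, for any $d$, wins $\mathcal G_n$ with probability at most $\omega_n-\delta_n$.
\end{theorem}

\begin{proof}
Since $L_i$ and $L_{-i}$ generate an irreducible group, there is a polynomial $T$ in $A_0,A_1$ with $\hat T=e_0e_1^T\otimes1$. Then $\|\hat T\hat\psi\|=\lambda_1/\|\lambda\|$ and $\|\hat T^*\hat\psi\|=\lambda_0/\|\lambda\|$, and these differ when $n\ge3$. For a maximally entangled state, however, $\|T\psi\|=\|T^*\psi\|$. Applying Theorem \ref{rigid} to $T$ and $T^*$ bounds $\varepsilon$ from below.
\end{proof}

\section{Concluding remarks}

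In the language of Navascu\'es, Pironio and Ac\'in \cite{NPA}, Theorems \ref{main} and \ref{degreeone} say that for every $n\ge3$ the value of $\mathcal G_n$ is given exactly by the intermediate level $1+AB$ of their hierarchy, and not by level $1$. As $n\to\infty$ the value decreases to $\frac12+\frac1\pi$, whereas the level $1$ bound tends to $2\sqrt2/\pi$.

The certificate is not unique. The inequalities in Lemmas \ref{weights} and \ref{definite} are strict, so the coefficient $2\sqrt2/3$ in $Y$ and $N_0$ may be varied slightly. We have not tried to optimize it, nor to estimate how the constant in Theorem \ref{rigid} depends on $n$.

One can ask the same questions when the players' questions form a cycle of length greater than four. Our argument does not cover that case. The matrices $K_r$ are null because $\sum_jX_{j-1}^{-r}X_{j+1}^r$ is Hermitian, and this uses the fact that each player has exactly two questions.

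\end{document}
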